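\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ned}{\mathsf{ned}}
\newcommand{\wgt}{\mathsf{wgt}}
\newcommand{\AH}{\mathbb{AH}_{\ned}}
\newcommand{\AHr}{\mathbb{AH}^{\triangleright}_{\ned}}
\newcommand{\Dist}{\mathcal{R}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\mv}{\mathsf{mv}}
\newcommand{\rew}{\mathsf{rew}}
\newcommand{\bulk}{\mathsf{bulk}}
\newcommand{\fuel}{\mathsf{fuel}}
\newcommand{\yield}{\mathsf{yield}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\defect}{\mathrm{def}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{Which Numbers Are Distances Between Regular Languages?}
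\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotic Hausdorff distance $\AH$ of Fisman and Meirom measures the fraction of edits needed, in the limit, to move between two languages. We study which real numbers it takes on regular languages, and find that the answer is governed by Diophantine approximation and computational complexity.
A distance between regular languages is never a Liouville number, and lower bounds within $2^{-n}$ of it can be certified in linear space and time $2^{(1+o(1))n}$.
Conversely, every number in $[0,1]$ that is not a Liouville number, and whose lower bounds can be certified in linear space and time $2^{\gamma n}$ for some $\gamma<1$, is the distance between two regular languages.
The two conditions differ only at the exponent $1$.
In particular, every algebraic number in $[0,1]$ is such a distance, and so are $\pi-3$, $1/e$ and $\ln 2$. The closely related per-character repair cost, in contrast, is always rational.
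\end{abstract}

\section{Introduction}

Repair, robustness analysis and automata learning all need a way to say how far one language is from another. A natural answer is the fraction of letters that must be edited, in the worst case, as words grow long.
Benedikt, Puppis and Riveros~\cite{BPR11,BPR14} divided the number of edits by the length of the source word. They proved that for regular languages the limit is a rational number, and showed how to compute it.
Their measure violates the triangle inequality. Fisman and Meirom~\cite{FM26} obtained a pseudo-metric, $\AH$, by dividing by the length of the edit path instead, as in the normalized edit distance $\ned$~\cite{MV93}. For regular languages they proved \textsc{Pspace}-hardness and gave an approximation within a factor that depends on the target automaton. They left exact computation open.

An exact algorithm has to print its answer, so one first needs to know what kind of number the answer is. In this work we study the set
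\[
\Dist=\{\AH(X,Y)\mid X,Y\text{ are nonempty regular languages}\}.
\]
It contains every rational in $[0,1]$, since $\AH(a^*,(a^kb^l)^*)=\frac{l}{k+l}$~\cite{FM26}. It also contains irrational numbers. In the following example $\AHr$ is the directional version of the distance, which takes the same set of values.

\begin{example}\label{ex:irrational}
Let $X=(ab)^*d^*$ and $Y=d^*(abc)^*$, and take a long word of $X$ in which the letters $a,b$ form a fraction $\alpha$. A repair can keep the $d$'s, at cost $\alpha$. It can instead keep the $a$'s and $b$'s and insert $c$'s, at cost $\frac{2-\alpha}{2+\alpha}$. It cannot keep letters of both kinds. The worst $\alpha$ makes the two costs equal, so $\AHr(X,Y)=\frac{\sqrt{17}-3}{2}$.
\end{example}

One might expect that all distances are algebraic. We show that there are two regular languages at distance exactly $\pi-3$, and that only two features of a number matter.

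\begin{definition}[Liouville number]
An irrational $\xi$ is a \emph{Liouville number} if for every $m$ there is a fraction $p/q$ with $q\ge2$ and $|\xi-p/q|<q^{-m}$.
\end{definition}

\begin{definition}[Certification exponent]
For $w\in\{0,1\}^*$, let $0.w$ be the binary fraction with digits $w$. A language $L_\xi\subseteq\{0,1\}^*$ is a \emph{lower cut} for $\xi\in[0,1]$ if, for all $w$,
\[
0.w\le \xi-2^{-|w|}\quad\Longrightarrow\quad w\in L_\xi\quad\Longrightarrow\quad 0.w\le\xi .
\]
The \emph{certification exponent} $\gamma(\xi)$ is the infimum of all $\gamma>0$ such that some lower cut for $\xi$ is accepted by a nondeterministic Turing machine running in space $O(n)$ and, simultaneously, in time $O(2^{\gamma n})$. If there is no such $\gamma$, then $\gamma(\xi)=\infty$.
\end{definition}

Our main contribution is the following description of $\Dist$.

\begin{theorem}\label{thm:main}
Let $\xi\in[0,1]$.
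\begin{enumerate}
\item If $\xi\in\Dist$, then $\xi$ is not a Liouville number and $\gamma(\xi)\le1$.
\item If $\xi$ is not a Liouville number and $\gamma(\xi)<1$, then $\xi\in\Dist$.
\end{enumerate}
\end{theorem}

This settles membership in $\Dist$ for every number except the non-Liouville numbers of exponent exactly $1$. The familiar constants have exponent $0$.

\begin{corollary}\label{cor:constants}
Suppose that $\xi\in[0,1]$ can be computed within $2^{-n}$ in space $O(n)$ and time $2^{o(n)}$. Then $\xi\in\Dist$ if and only if $\xi$ is not a Liouville number. In particular, $\Dist$ contains all algebraic numbers in $[0,1]$, as well as $\pi-3$, $1/e$, $\ln2$ and $\zeta(3)-1$. It does not contain $\sum_{i\ge1}10^{-i!}$.
\end{corollary}

So no algorithm can return $\AH$ as a fraction or as the root of an integer polynomial. The digits themselves can be hard to compute, even when the languages are fixed.

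\begin{corollary}\label{cor:space}
There are regular languages $X,Y$ such that no deterministic algorithm, given $1^n$, prints a binary fraction within $2^{-n}$ of $\AH(X,Y)$ using work space $o(n)$.
\end{corollary}

The reason behind these results is that the distance $\xi$ is a fixed point. It equals the per-letter cost of repair when an insertion is charged $1-\xi$. If $\xi$ is irrational, costs lie in the dense group $\mathbb Z+\xi\mathbb Z$, and a bounded difference of costs can store an unbounded counter. We use such counters to run a program that computes $\xi$, and arrange that the resulting per-letter cost is $\xi$ again.

The difficulty is that nothing forces the program to run correctly. A false step is penalized by a tiny amount, which shrinks as the computation grows. We therefore split the value into infinitely many contributions, one for each scale. Each computation controls only an amount comparable to the penalty for falsifying it, and a Lipschitz potential shows that no combination of false steps pays.

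Section~\ref{sec:fixed} gives the fixed-point description. Sections~\ref{sec:necessary} and~\ref{sec:sufficient} derive the two parts of Theorem~\ref{thm:main} from a series of claims. The claims, Example~\ref{ex:irrational} and the corollaries are proved in the appendix.

\section{Values of Asymptotic Distances in the Literature}

We review what is known about the values of related quantities, and indicate the ideas that we borrow.

\paragraph{Rationality results.}
The rationality of the per-character repair cost~\cite{BPR11,BPR14} is proved by determinizing each strongly connected component of a distance automaton and optimizing over combinations of cycles. Section~\ref{sec:necessary} follows that method, with weighted insertions and with attention to the size of denominators. Meyerovitch and Young~\cite{MY26} recently proved that the covering radius of a primitive sofic shift, an analogue for the Hamming distance, is rational and computable.

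\paragraph{Bounded languages.}
Fisman and Meirom~\cite{FM26} describe $\AHr$ on bounded context-free languages by a family of linear programs, and propose to find the optimum among finitely many rational points. The languages of Example~\ref{ex:irrational} are bounded, so this last step needs to be amended. Their source-consumption constraints multiply the direction by a variable, and the optimum need not be piecewise linear in the direction. We do not use that algorithm.

\paragraph{Weighted automata.}
Min-plus automata have undecidable comparison problems~\cite{Krob94}, and the tropical joint spectral radius is not exactly computable~\cite{DGM17}. The proofs in~\cite{ABK11,DGM17} let a word describe a run of a counter machine and let the automaton search for a false step. We use the same division of roles. Those reductions need unbounded differences between the weights of runs, whereas a repair can change its state inside a component at bounded cost. We keep counters bounded by storing them in an irrational rotation, in the spirit of Miller's work on timed automata with irrational constants~\cite{Miller00}. Bousch and Mairesse~\cite{BM02} showed that optimal products of max-plus maps with real entries can be aperiodic. Our potential is a sub-action in the sense of ergodic optimization~\cite{Jenkinson19}.

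\paragraph{Describing values by computability.}
The model for Theorem~\ref{thm:main} is the theorem of Hochman and Meyerovitch~\cite{HM10}: the entropies of multidimensional shifts of finite type are the nonnegative upper semicomputable reals. There the local rules enforce a computation exactly. Here the objects are one-dimensional, and every rule can be broken at a price.

\section{Distances as Fixed Points}\label{sec:fixed}

\subsection{Edit Paths and the Lifting (Preliminaries)}

An \emph{edit path} $p$ from $x$ to $y$ is a sequence of no-ops, substitutions, deletions and insertions that reads $x$ and writes $y$. We write $|p|$ for the number of operations and $\wgt(p)$ for the number of those that are not no-ops. Then $\ned(x,y)=\min_p\wgt(p)/|p|$, with $0/0=0$. For nonempty languages $X,Y$, following~\cite{FM26},
\[
\AHr(X,Y)=\lim_{n\to\infty}\ \sup_{\substack{x\in X\\|x|\ge n}}\ \inf_{y\in Y}\ned(x,y),
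\qquad
\AH(X,Y)=\max\{\AHr(X,Y),\AHr(Y,X)\}.
\]
The directional distance $\AHr(X,Y)$ is $0$ when $X$ is finite. Since $\AH(X\cup Y,Y)=\AHr(X,Y)$, the set $\Dist$ is also the set of directional distances between regular languages. From now on we work with $\AHr$.

\subsection{Prices}

We remove the ratio by the standard device of fractional programming~\cite{Dinkelbach67}, which was applied to $\ned$ in~\cite{VMA95}. Let $0\le\lambda<1$. The \emph{price} $c_\lambda(p)$ of an edit path charges $1$ for each substitution or deletion and $1-\lambda$ for each insertion. If $p$ reads $x$, then $|p|$ is $|x|$ plus the number of insertions, so
\begin{equation}\label{eq:price}
\wgt(p)-\lambda|p|=c_\lambda(p)-\lambda|x| .
\end{equation}
Let $c_\lambda(x,Y)$ be the least price of an edit path from $x$ to a word of $Y$. For infinite $X$ put
\[
A(\lambda)=\limsup_{x\in X,\ |x|\to\infty}\frac{c_\lambda(x,Y)}{|x|}\ \in[0,1].
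\]

\begin{claim}[Fixed point]\label{clm:fixed}
Let $\xi=\AHr(X,Y)$ and $0\le\lambda\le\lambda'<1$.
\begin{enumerate}
\item If $A(\lambda)\ge\lambda$ then $\xi\ge\lambda$, and if $A(\lambda)\le\lambda$ then $\xi\le\lambda$.
\item $0\le A(\lambda)-A(\lambda')\le\frac{\lambda'-\lambda}{1-\lambda'}$.
\item If $0<\xi<1$, then $A(\xi)=\xi$.
\end{enumerate}
\end{claim}

\section{Restrictions on the Value of $\AH$}\label{sec:necessary}

Fix trim NFAs for an infinite language $X$ and for $Y$, each with at most $s$ states. A \emph{component} is a strongly connected component, possibly a single state without a loop. A \emph{chain} is a sequence of $s$ components of one automaton, with repetitions allowed, each reachable from the previous one.

\paragraph{Profiles.}
Fix $\lambda$. For a target component $C$, let $c^C(x)$ be the least price of editing $x$ into the label of some path inside $C$. An edit path can be split, and two paths in $C$ can be joined by fewer than $s$ insertions. Hence
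\begin{equation}\label{eq:additive}
c^C(x)+c^C(x')\ \le\ c^C(xx')\ \le\ c^C(x)+c^C(x')+s .
\end{equation}
A \emph{profile} of a source component $D$ is a nonempty word $z$ that labels a closed walk in $D$, together with a number $c_C(z)$ for every target component $C$, such that $0\le c_C(z)\le\lim_r c^C(z^r)/r$. By~\eqref{eq:additive}, the limit exists and $c_C(z)=c^C(z)$ is an admissible choice.

\paragraph{The linear program.}
Take a source chain $D_1,\dots,D_s$ and a finite set $Z_l$ of profiles of each $D_l$, not all empty. The associated \emph{program} maximizes $V$ over nonnegative variables $V$ and $\alpha_{l,z}$, subject to
\[
\sum_{l}\sum_{z\in Z_l}\alpha_{l,z}|z|=1,
\qquad
\sum_{l}\sum_{z\in Z_l}\alpha_{l,z}\,c_{C_l}(z)\ge V\quad\text{for every target chain }C_1,\dots,C_s .
\]
The number $m_0$ of constraints depends only on the automata.

\begin{claim}[Programs give lower bounds]\label{clm:lp}
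The optimum of every program is at most $A(\lambda)$.
\end{claim}

\begin{claim}[Small denominators]\label{clm:denominator}
If $\lambda=p/q$ with $q\ge2$, then $A(\lambda)$ is a rational number with denominator at most $q^{O(1)}$. The exponent depends only on the automata.
\end{claim}

\begin{claim}[Short witnesses]\label{clm:short}
For every integer $T\ge s$, some program has optimum at least $A(\lambda)-2s/T$ and uses at most $m_0$ profiles, each with $|z|\le2T$ and $c_C(z)=c^C(z)$.
\end{claim}

These claims give the first part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:necessary}
If $\xi\in\Dist$, then $\xi$ is not a Liouville number and $\gamma(\xi)\le1$.
\end{theorem}

\begin{proof}
This is clear for rational $\xi$. Let $\xi=\AHr(X,Y)$ be irrational, and let $\lambda=p/q\in[0,\frac{1+\xi}2]$ with $q\ge2$. By Claim~\ref{clm:fixed}, $A(\lambda)\ne\lambda$ and $A(\xi)=\xi$. With Claim~\ref{clm:denominator} we get
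\[
q^{-O(1)}\le|A(\lambda)-\lambda|\le\Bigl(1+\frac{2}{1-\xi}\Bigr)|\xi-\lambda| ,
\]
so $\xi$ is not a Liouville number.

Given $w\in\{0,1\}^n$, put $\lambda=0.w$ and $T=2s\cdot2^n$. Guess a source chain and at most $m_0$ closed walks of length at most $2T$, one letter at a time. Maintain their lengths and the prices $c^C$ by dynamic programming over the target states. This stores a bounded number of $O(n)$-bit numbers. Solve the resulting program, which has bounded size, and accept if its optimum is at least $\lambda$. The space is $O(n)$ and the time is $2^nn^{O(1)}$.

If the machine accepts, then $\lambda\le\xi$ by Claims~\ref{clm:lp} and~\ref{clm:fixed}. If $\lambda\le\xi-2^{-n}$, then $A(\lambda)\ge A(\xi)=\xi\ge\lambda+2^{-n}$, so some run accepts by Claim~\ref{clm:short}.
\end{proof}

\section{On the Realization of a Given Number}\label{sec:sufficient}

We turn to the converse. Rational numbers are in $\Dist$, so fix an irrational $\xi\in(0,1)$ that is not a Liouville number. Write $\|t\|$ for the distance from $t$ to the nearest integer. There is an integer $\sigma\ge1$ with
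\begin{equation}\label{eq:dioph}
\|q\xi\|\ge(2q)^{-\sigma}\qquad\text{for all integers }q\ge1 .
\end{equation}
Fix also $\gamma\in(0,1)$ and a machine that accepts a lower cut $L_\xi$ in space $O(n)$ and time $O(2^{\gamma n})$. Let $\Lambda=\mathbb Z+\xi\mathbb Z$. The \emph{height} of $\alpha+\beta\xi\in\Lambda$ is $\max\{|\alpha|,|\beta|\}$.

By Claim~\ref{clm:fixed}, it suffices to build regular languages with $A(\xi)=\xi$. We first reduce this to producing a certain mean weight $\mu$ in a weighted graph. We then design an infinite set of rules that earn exactly $\mu$ per unit of a resource called fuel. Finally we show how finite graphs enforce these rules.

\subsection{From Weighted Graphs to Languages}

Put $W=100$ and $K=1000$. Choose an integer $B$ with $(1-\xi)B\ge4(K+5W)$ and $\xi B\ge3W+1$. Then choose an integer $B'\ge0$ such that
\[
\mu=u\xi-v\in(0,1),\qquad\text{where } u=B+B'+W\text{ and } v=B'+3W .
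\]
This is possible because $\mu$ is irrational, exceeds $1$ for $B'=0$, and drops by $1-\xi$ when $B'$ grows by one.

A \emph{weighted graph} over an alphabet $\Gamma$ is a finite directed graph whose edges carry a label in $\Gamma$ and a weight in $\Lambda$. Paths may start and end anywhere. Maps from letters to numbers are extended additively to words.

\begin{claim}[Transfer]\label{clm:transfer}
Let $L\subseteq\Gamma^*$ be regular. Consider finitely many weighted graphs over $\Gamma$ whose weights have height at most $W$, and suppose that the following hold.
\begin{enumerate}
\item[(a)] Every $w\in L$ labels a path of weight at most $\mu|w|+2$ in one of the graphs.
\item[(b)] There are arbitrarily long $w\in L$ with the following property. For each graph there is a map $\varphi\colon\Gamma\to[-2W,2W]$ such that $\varphi(w)\ge\mu|w|-2$, and every path labelled by a factor $w'$ of $w$ has weight at least $\varphi(w')-K$.
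\end{enumerate}
Then $\xi\in\Dist$.
\end{claim}

The proof codes letters and edges by blocks of length about $B+B'$. Condition~(b) ensures that a repair gains nothing by losing synchronization between blocks. Note that $\mu$ is fixed before the graphs, so the graphs may compute with it. They cannot simply use it as a weight, because its height exceeds $W$.

\subsection{Earning $\mu$ per Unit of Fuel}\label{sec:rules}

We need a supply of small numbers. Put $Q=2^{\sigma+4}$.

\begin{claim}[Units]\label{clm:units}
There are an integer $P\ge Q$ and numbers $d_j\in\Lambda\cap[Q^{-j},2Q^{-j}]$, for $j\ge1$, such that $d_j$ has height at most $P^j$. Moreover, a nondeterministic machine computes the two coefficients of $d_j$ in space $O(j)$ and time $O(P^j)$: some run accepts, and all accepting runs give this output.
\end{claim}

Choose a power of two $N$ with $N^{1-\gamma}\ge P^5$. Put $M=4NQ^2$ and define $k$ by $2^k=2NM$. Choose $j_0\ge\sigma+4$ so large that
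\begin{equation}\label{eq:j0}
32M\sum_{j\ge j_0}Q^{-j}\le\frac1k
\qquad\text{and}\qquad
(3k+1)MP^{4j}+1\le(N/2)^j\quad\text{for all }j\ge j_0 .
\end{equation}
Put $\rho_j=d_{2j}$ and $\delta_j=\rho_j/N^{j+1}$, and let
\[
r_0=\lfloor\mu N^{j_0}\rfloor+r_*,
\qquad
r_*=\Bigl(\Bigl\lfloor\frac{\mu N^{j_0}-\lfloor\mu N^{j_0}\rfloor}{\rho_{j_0-1}}\Bigr\rfloor-1\Bigr)\rho_{j_0-1}.
\]
Then $|r_*|\le1$, the height of $r_*$ is at most $P^{4j_0}$, and $\delta_{j_0-1}\le\mu-r_0/N^{j_0}<2\delta_{j_0-1}$.

\paragraph{The tape.}
Consider a tape with cells $j_0,j_0+1,\dots$. Cell $j$ holds a number of \emph{tokens} $a_j\in\{0,\dots,2N-1\}$ and a \emph{digit} $b_j\in\{0,\dots,M-1\}$. We identify this pair with a vector $\omega_j\in\{0,1\}^k$. A \emph{prefix of depth $j$} is a content of the cells $j_0,\dots,j$. Its digits define the \emph{rate}
\[
R_j(b)=\frac{r_0}{N^{j_0}}+\sum_{i=j_0}^{j}b_i\delta_i .
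\]
A \emph{rule} replaces one specific prefix by another, consumes some \emph{fuel}, and has a \emph{yield}. There are two kinds.
\begin{itemize}
\item A \emph{base rule} applies to a prefix of depth $j_0$ with $a_{j_0}<N$, and increments $a_{j_0}$. Its fuel is $N^{j_0}$ and its yield is $r_0$.
\item A \emph{carry rule of level $j\ge j_0$} applies to a prefix of depth $j+1$ with $a_j=N$, $a_{j+1}<N$ and $R_j(b)\le\mu$. It sets $a_j$ to $0$ and increments $a_{j+1}$. Its fuel is $0$ and its yield is $b_j\rho_j$.
\end{itemize}
Thus the tokens count in base $N$, and a token in cell $j$ stands for $N^j$ units of fuel. A carry of level $j$ happens once per $N^{j+1}$ units, and contributes $b_j\delta_j$ to the yield per unit.

The intended digits are $b^*_j=\lfloor(\mu-R_{j-1}(b^*))/\delta_j\rfloor-1$, where $R_{j_0-1}=r_0/N^{j_0}$. Since $NQ^2/2\le\delta_{j-1}/\delta_j\le2NQ^2$, induction gives $0\le b_j^*<M$ and
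\begin{equation}\label{eq:margin}
\delta_j\le\mu-R_j(b^*)<2\delta_j\qquad\text{for all }j\ge j_0 .
\end{equation}

\paragraph{Storing the tape in a point.}
A prefix $\omega$ of depth $j$ has \emph{position} $z(\omega)=\sum_{i=j_0}^jd_i\omega_i\in\mathbb R^k$ and \emph{box} $z(\omega)+[0,2d_{j+1}]^k$. The position of an infinite tape is defined by the same sum. Since $d_{i+1}\le d_i/16$, it lies in the box of each of its prefixes. All boxes lie in $[0,1]^k$.

The \emph{guard} of a rule $\omega\to\omega'$ is the box of $\omega$, and its \emph{move} is the vector $z(\omega')-z(\omega)$. Cell $j$ is used only once per $N^j$ units of fuel, but it is stored at the much coarser scale $Q^{-j}$. This gap will leave time to compute with it.

The next claim says that the rules earn at most $\mu$ per unit of fuel, and that tampering with the stored point has proportional effect.

\begin{claim}[Potential]\label{clm:potential}
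There is a function $h\colon\mathbb R^k\to[0,1]$ with $|h(z)-h(z')|\le\|z-z'\|_1/k$ such that, for every rule and every $z$ in its guard,
\[
\mathrm{yield}+h(z+\mathrm{move})\ \le\ h(z)+\mu\cdot\mathrm{fuel}.
\]
\end{claim}

\subsection{Writing Rules as Words}\label{sec:words}

\paragraph{Rounds.}
We use the \emph{channels} $\lo_i,\hi_i,\mv_i$ for $1\le i\le k$, the channels $\rew,\bulk,\fuel$, and one channel $\cnt_\nu$ for each counter $\nu$ of a program defined below. A letter of $\Gamma$ assigns to each channel an increment in $\Lambda$ of height at most $4$. It may also carry one \emph{flag}: ``$\nu$ is zero'' or ``$\nu$ is positive''. There is also an \emph{end letter} and a \emph{padding letter} $\square$, both with zero increments and no flag. We put $\yield=\rew+\bulk$.

A \emph{round} is a word whose last letter, and no other, is the end letter. A round $w$ \emph{spells} a rule if the rule has guard $\prod_i[\lo_i(w),\hi_i(w)]$, move $(\mv_i(w))_i$, yield $\yield(w)$ and fuel $\fuel(w)$.

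Every rule has a \emph{standard spelling}. A number $\alpha+\beta\xi$ of height $t$ is written on a channel by $t$ letters, the first $i$ of which sum to $\lfloor i\alpha/t\rfloor+\lfloor i\beta/t\rfloor\xi$. In this way we write the corners of the guard and the move, one coordinate after another. On $\rew$ we then write $b_j\rho_j$ for a carry rule and $r_*$ for a base rule. A base rule has $N^{j_0}/4$ further letters, which put $\lfloor\mu N^{j_0}\rfloor$ on $\bulk$ and $N^{j_0}$ on $\fuel$. The end letter comes last.

The numbers written on $\lo_i,\hi_i,\mv_i,\rew$ have absolute value at most $1$, so all partial sums on these channels lie in $[-3,3]$. Their heights are at most $MP^{4j}$, where $j$ is the level, or $j_0$ for a base rule. By~\eqref{eq:j0}, the standard spelling has length at most $(N/2)^j$ for a carry rule of level $j$, and at most $N^{j_0}/2$ for a base rule.

\paragraph{Counter programs.}
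A \emph{counter program} is a finite automaton with finitely many counters. Its transitions are $\mathtt{inc}\,\nu$, $\mathtt{dec}\,\nu$, the tests $\mathtt{zero}\,\nu$ and $\mathtt{pos}\,\nu$, and $\mathtt{print}\,g$. Each $\mathtt{dec}\,\nu$ is immediately preceded by $\mathtt{pos}\,\nu$. A \emph{formal run} is an accepting path, regardless of counter values. It is \emph{genuine} if all its tests are true when the counters start at $0$. Printed letters have no flags and increment only $\lo_i,\hi_i,\mv_i,\rew$. The last transition of a formal run, and no other, prints the end letter.

\begin{claim}[Certifying carry rules]\label{clm:program}
There are a counter program and an integer $j_1\ge j_0$ with the following properties.
\begin{enumerate}
\item Every genuine run prints the standard spelling of a carry rule.
\item If $j\ge j_1$, every carry rule of level $j$ whose digits agree with $b^*$ is printed by a genuine run of length at most $(N/2)^j$ in which no counter exceeds $2^j$.
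\end{enumerate}
\end{claim}

An \emph{encoding} of a formal run has one letter per transition:
\begin{itemize}
\item $\mathtt{print}\,g$ becomes $g$;
\item a test becomes a letter with zero increments and the corresponding flag;
\item $\mathtt{inc}\,\nu$ adds $\xi$ or $\xi-1$ to $\cnt_\nu$ and has the flag ``$\nu$ is positive'';
\item $\mathtt{dec}\,\nu$ adds $-\xi$ or $1-\xi$ to $\cnt_\nu$.
\end{itemize}
Both choices are always allowed. A counter value $q$ is thus represented by a number congruent to $q\xi$ modulo $1$.

Let $L_0$ consist of all encodings of formal runs, together with the standard spellings of the finitely many base rules and carry rules of level below $j_1$. The source language is the regular language $L=L_0^*\,\square^*$.

\paragraph{Defects.}
The \emph{size} of a round $w$ is $\size(w)=\max\{|\rew(w)|,|\mv_1(w)|,\dots,|\mv_k(w)|\}$. Its \emph{defect} $\defect(w)$ is the maximum of $0$ and the following numbers, taken over the prefixes $w'$ of $w$ that end in a flagged letter:
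\[
\begin{array}{ll}
|\cnt_\nu(w')| & \text{if the flag is ``$\nu$ is zero'',}\\[1mm]
\size(w)-\cnt_\nu(w')\ \text{ and }\ \size(w)+\cnt_\nu(w')-1 & \text{if the flag is ``$\nu$ is positive''.}
\end{array}
\]
In other words, a positive counter must stay at distance at least $\size(w)$ from the integers. This ties the penalty for a false test to the effect of the round.

\begin{claim}[A false round is no larger than twice its defect]\label{clm:defect}
\leavevmode
\begin{enumerate}
\item If $w\in L_0$ spells no rule, then $\size(w)\le2\,\defect(w)$ and $\bulk(w)=\fuel(w)=0$.
\item Every rule whose digits agree with $b^*$ is spelled by a round of $L_0$ with defect $0$, whose partial sums lie in $[-3,3]$ on all channels except $\bulk$ and $\fuel$. Its length is at most $N^{j_0}/2$ for a base rule and at most $(N/2)^j$ for a carry rule of level $j$.
\end{enumerate}
\end{claim}

\subsection{The Auditors}

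An \emph{auditor} is a weighted graph over $\Gamma$ that looks for violations. We call its weights \emph{gains}. There are $2k+2$ auditors.

\paragraph{The fuel auditor.}
It has one vertex, and gains $\fuel(g)-1$ on the letter $g$. It detects words that consume more fuel than they have letters.

\paragraph{The defect auditor.}
Expand the maxima and absolute values in the definition of $\defect(w)$. This leaves finitely many kinds of expressions $f(w)+f'(w')+\eta$. Here $f$ and $f'$ are signed channels or zero, $\eta\in\{0,-1\}$, and $w'$ is a prefix ending in a given flag. The auditor has an idle vertex with gain $0$, and two vertices for each kind.

At the first vertex of a kind it gains $f(g)+f'(g)$. On a letter with the right flag it may pass to the second vertex, gaining $\eta$ in addition. At the second vertex it gains $f(g)$. It can read the end letter only at the idle vertex or at a second vertex, and then passes to the idle vertex or to any first vertex. So the most it can gain on a round $w$, when it starts at the idle vertex or at a first vertex, is $\defect(w)$.

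\paragraph{The storage auditors.}
For each coordinate $i$ there are two auditors, $(i,+)$ and $(i,-)$. Each has four vertices, with the following gains.
\[
\begin{array}{c|cccc}
 &\textit{idle}&\textit{first}&\textit{middle}&\textit{last}\\\hline
(i,+)&0&\lo_i+\mv_i&\mv_i&-\hi_i\\
(i,-)&0&-\hi_i-\mv_i&-\mv_i&\lo_i
\end{array}
\]
On the end letter the auditor passes from \textit{idle} or \textit{last} to \textit{idle} or \textit{first}, and from \textit{first} or \textit{middle} to \textit{middle} or \textit{last}. On other letters it stays where it is. Thus it selects disjoint intervals of rounds $w_t,\dots,w_{t'}$ with $t<t'$. On such an interval, $(i,+)$ gains
\begin{equation}\label{eq:interval}
\lo_i(w_t)+\sum_{t\le r<t'}\mv_i(w_r)-\hi_i(w_{t'}),
\end{equation}
and $(i,-)$ gains $\lo_i(w_{t'})-\sum_{t\le r<t'}\mv_i(w_r)-\hi_i(w_t)$. These are positive when the moves are inconsistent with the two guards.

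\begin{claim}[Soundness]\label{clm:sound}
Let $w\in L$, and let $\Delta$ be the largest gain of a path labelled $w$ in any auditor. Then $\yield(w)\le\mu|w|+7\Delta+2$.
\end{claim}

\begin{claim}[Completeness]\label{clm:complete}
There are arbitrarily long $w\in L$ with $\fuel(w)=|w|$ and $\yield(w)\ge\mu|w|-2$, such that the defect and storage auditors gain at most $100$ on any path labelled by a factor of $w$.
\end{claim}

We can now prove the second part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sufficient}
If $\xi\in[0,1]$ is not a Liouville number and $\gamma(\xi)<1$, then $\xi\in\Dist$.
\end{theorem}

\begin{proof}
We may assume that $\xi$ is irrational. In each auditor, give an edge with label $g$ the weight $\yield(g)-7\cdot\mathrm{gain}$. These weights have height at most $8+7\cdot9\le W$. We apply Claim~\ref{clm:transfer} to $L$ and these graphs.

Condition~(a) is Claim~\ref{clm:sound}. For condition~(b), take the words of Claim~\ref{clm:complete}. For the defect and storage auditors let $\varphi=\yield$; a path labelled by a factor $w'$ then has weight at least $\varphi(w')-700$. For the fuel auditor let $\varphi(g)$ be the weight of its edge labelled $g$; then $\varphi(w)=\yield(w)$ because $\fuel(w)=|w|$.
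\end{proof}

\section{Discussion}

The per-character repair cost and $\AH$ differ only in whether insertions are counted in the denominator. On regular languages the first is always rational, while the second takes every non-Liouville value that can be computed efficiently. An algorithm for $\AH$ must therefore present its answer through approximations or comparisons, and the procedure in Theorem~\ref{thm:necessary} is one way to do so.

Our description of $\Dist$ leaves one case open. We do not know which non-Liouville numbers with $\gamma(\xi)=1$ are distances. The construction loses a factor $2^{\epsilon n}$ in time, for an arbitrarily small $\epsilon>0$, because it keeps a linear amount of memory in finitely many small counters.

The alphabet in our construction depends on $\xi$, and we have not determined the set of distances over a fixed alphabet. It would also be interesting to know which values arise from the other normalized edit distances lifted in~\cite{FM26}, and from context-free languages.

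\appendix

\section{Proofs of Section 1}

\begin{proof}[Proof of Example~\ref{ex:irrational}]
Let $x=(ab)^id^j$ and $\alpha=2i/|x|$. The order of the letters prevents an edit path into $Y$ from having no-ops both on $d$ and on $a$ or $b$.

If all no-ops are on $d$, there are at most $j$ of them and $|p|\ge|x|$, so the cost is at least $\alpha$. Substituting $d$ for every other letter attains this.

Otherwise there are $t\le2i$ no-ops. From the first to the last of them the path writes at least $3t/2-1$ letters, and it needs $j$ more operations to read $d^j$. So the cost is at least
\[
1-\frac{2i}{3i+j}-O(1/|x|)=\frac{2-\alpha}{2+\alpha}-O(1/|x|).
\]
Inserting a $c$ after each $ab$ and replacing the $d$'s attains this up to $O(1/|x|)$. Hence the distance is $\max_\alpha\min\{\alpha,\frac{2-\alpha}{2+\alpha}\}$, the positive root of $\alpha^2+3\alpha-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constants}]
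Given $w\in\{0,1\}^n$, compute $\xi'$ within $2^{-n-1}$ of $\xi$, and accept if $0.w\le\xi'-2^{-n-1}$. This accepts a lower cut, so $\gamma(\xi)=0$ and Theorem~\ref{thm:main} applies.

All the listed numbers can be computed in polynomial time and linear space. For algebraic numbers use bisection. For the others sum $O(n)$ terms of a series in fixed-point arithmetic, using Machin's formula for $\pi$ and
\[
\frac1e=\sum_{i\ge0}\frac{(-1)^i}{i!},\qquad
\ln2=\sum_{i\ge1}\frac1{i2^i},\qquad
\zeta(3)=\frac52\sum_{i\ge1}\frac{(-1)^{i-1}}{i^3\binom{2i}{i}} .
\]
Algebraic numbers are not Liouville numbers, by Liouville's theorem. Neither is $e$, since the partial quotients of its continued fraction grow at most linearly, and hence neither is $1/e$. The same holds for $\pi$~\cite{Mahler53}, for $\ln2$ (see~\cite{Zudilin04}) and for $\zeta(3)$~\cite{RV01}. The number $\sum10^{-i!}$ is a Liouville number.
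\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:space}]
By the space hierarchy theorem~\cite{SHL65}, there is a set $E$ of positive integers such that $j\in E$ can be decided in space $O(3^j)$ but not in space $o(3^j)$. The first algorithm takes time $O(2^{c3^j})$ for some integer $c\ge1$. Put $q_j=2^{2c3^j}$ and $\xi=\sum_{j\ge1}e_j/q_j$, where $e_j=3$ if $j\in E$ and $e_j=1$ otherwise.

To compute $\xi$ within $2^{-n}$ we need only the terms with $q_j\le2^{n+2}$. This takes linear space and time $2^{n/2}n^{O(1)}$, so $\gamma(\xi)\le\frac12$.

The partial sums $p_j/q_j$ satisfy $q_j^{-3}\le\xi-p_j/q_j\le4q_j^{-3}$. Given $p/q$, take the least $j$ with $q_j^2\ge8q$, so that $q_j=O(q^{3/2})$. If $p/q=p_j/q_j$, then $|\xi-p/q|\ge q_j^{-3}$. Otherwise $|\xi-p/q|\ge1/(qq_j)-4q_j^{-3}\ge1/(2qq_j)$. Thus $\xi$ is not a Liouville number, and $\xi\in\Dist$.

Finally, $p_j\equiv e_j\pmod4$. So $e_j$ can be read from three binary digits of any approximation of $\xi$ within $1/(16q_j)$. An algorithm as in the statement would decide $E$ in space $o(3^j)$.
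\end{proof}

\section{Proofs of Section~\ref{sec:fixed}}

\begin{proof}[Proof of Claim~\ref{clm:fixed}]
(1) By~\eqref{eq:price}, $\wgt(p)/|p|-\lambda=(c_\lambda(p)-\lambda|x|)/|p|$, and $|p|\ge|x|$. Let $\epsilon>0$. If $c_\lambda(x,Y)\ge(\lambda-\epsilon)|x|$, every path from $x$ into $Y$ has $\wgt(p)/|p|\ge\lambda-\epsilon$. If $c_\lambda(x,Y)\le(\lambda+\epsilon)|x|$, some path has $\wgt(p)/|p|\le\lambda+\epsilon$. Both implications follow.

(2) Every path satisfies $c_{\lambda'}(p)\le c_\lambda(p)\le\frac{1-\lambda}{1-\lambda'}c_{\lambda'}(p)$, and $A(\lambda')\le1$.

(3) By (1), $A(\lambda)>\lambda$ for $\lambda<\xi$ and $A(\lambda)<\lambda$ for $\lambda>\xi$. By (2), $A$ is continuous.
\end{proof}

\section{Proofs of Section~\ref{sec:necessary}}

\begin{proof}[Proof of Claim~\ref{clm:lp}]
Fix a feasible solution and let $R\to\infty$. For each $l$, let $y_l$ label a closed walk in $D_l$ that consists of the words $z^{\lfloor\alpha_{l,z}R\rfloor}$, for $z\in Z_l$, joined by $O(1)$ further letters. Then $\sum_l|y_l|=R+O(1)$. By~\eqref{eq:additive} and the definition of a profile,
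\[
c^C(y_l)\ge R\sum_{z\in Z_l}\alpha_{l,z}c_C(z)-o(R)\qquad\text{for every }C .
\]
Some $x\in X$ consists of $y_1^R,\dots,y_s^R$, in this order, and $O(1)$ further letters. Its length is $R^2+O(R)$.

Take an edit path from $x$ to some $y\in Y$, and an accepting run on $y$. The run changes component fewer than $s$ times. So at least $R-s$ copies of each $y_l$ are edited within a single component. Among these copies take one of least price, and let $C_l$ be its component. Then $C_1,\dots,C_s$ is a chain, and the price of the path is at least
\[
(R-s)\sum_lc^{C_l}(y_l)\ge R^2V-o(R^2).\qedhere
\]
\end{proof}

The next two proofs use the following decomposition. An accepting run splits any $x\in X$ into factors $x_1,\dots,x_s$, read within the components $D_1,\dots,D_s$ of a chain, and fewer than $s$ other letters. For every target chain $C_1,\dots,C_s$ we can edit $x_l$ within $C_l$, delete the other letters, and insert connecting words. Hence
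\begin{equation}\label{eq:decompose}
c_\lambda(x,Y)\le\min_{C_1,\dots,C_s}\ \sum_lc^{C_l}(x_l)+O(1).
\end{equation}

\begin{proof}[Proof of Claim~\ref{clm:denominator}]
For a target state $t$ in a component $C$, let $f_x(t)$ be the least price of editing $x$ into the label of a path inside $C$ that ends at $t$. Then $c^C(x)=\min_{t\in C}f_x(t)$. The normalized value $\bar f_x(t)=f_x(t)-c^C(x)$ is a multiple of $1/q$ in $[0,s]$.

For a letter $a$ we have $f_{xa}(t')=\min_{t\in C}\bigl(f_x(t)+m_a(t,t')\bigr)$, where $m_a(t,t')$ is the least price of editing $a$ into the label of a path from $t$ to $t'$. So $\bar f_x$ and $a$ determine $\bar f_{xa}$. They also determine the increments $c^C(xa)-c^C(x)$, which are multiples of $1/q$ in $[0,1]$.

For a source component $D$, form the graph whose vertices are the pairs $(t,\bar f_x)$, where $x$ labels a path in $D$ that ends at $t$. Its edges follow the transitions of $D$ and carry the increments. It has at most $n_q=s(sq+1)^s$ vertices. Consider a simple cycle at $(t,\bar f_x)$ with label $z$ and total increments $c_C(z)$. Then $c^C(xz^r)=c^C(x)+r\,c_C(z)$, so by~\eqref{eq:additive} the cycle defines a profile.

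For each source chain consider the program that uses all these profiles, and let $V^*$ be the largest optimum. In~\eqref{eq:decompose}, each $x_l$ labels a path in the graph of $D_l$. This path decomposes into simple cycles and fewer than $n_q$ further edges. The multiplicities of the cycles, divided by their total length, are feasible values of the variables $\alpha_{l,z}$. Therefore $c_\lambda(x,Y)\le V^*|x|+O_q(1)$. With Claim~\ref{clm:lp} we obtain $A(\lambda)=V^*$.

After multiplication by $q$, the $m_0$ constraints have integer coefficients of absolute value at most $qn_q$. By Cramer's rule, a basic optimal solution has denominator at most $m_0!\,(qn_q)^{m_0}=q^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:short}]
For each source chain consider the program with all profiles that satisfy $|z|\le2T$ and $c_C(z)=c^C(z)$. Let $V^*\le1$ be the largest optimum.

Cut each $x_l$ in~\eqref{eq:decompose} into pieces of length $T$ and a shorter remainder. Extend each piece by fewer than $s$ letters to the label $z$ of a closed walk in $D_l$. By~\eqref{eq:additive}, $c^C(x_l)\le\sum_z(c^C(z)+s)+T$, where the sum ranges over the extended pieces of $x_l$. There are at most $|x|/T$ pieces altogether, and their extensions have total length at most $|x|(1+s/T)$. Using their normalized multiplicities as the $\alpha_{l,z}$ gives
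\[
c_\lambda(x,Y)\le V^*|x|(1+s/T)+s|x|/T+O(T).
\]
Hence $A(\lambda)\le V^*+2s/T$. A basic optimal solution uses at most $m_0$ profiles.
\end{proof}

\section{Proofs of Section~\ref{sec:sufficient}}

\subsection{From Weighted Graphs to Languages}

\begin{proof}[Proof of Claim~\ref{clm:transfer}]
All prices are taken at $\lambda=\xi$. Put $\ell=B+B'$ and $\kappa=B'+(3-\xi)W$, so that $\kappa+\mu=\xi\ell$. Take new letters $\$$ and $\#$, and new letters $g_1,\dots,g_B$ for each $g\in\Gamma$. For an edge $e$ with label $g$ and weight $\mathrm{wt}(e)=\alpha+\beta\xi$, put
\[
\mathrm{sub}(e)=2W+\alpha+\beta\in[0,4W],\qquad \mathrm{ins}(e)=W-\beta\in[0,2W].
\]
Define the \emph{blocks}
\[
\code g=g_1\cdots g_B\,\$^{B'},\qquad
\code e=g_1\cdots g_{B-\mathrm{sub}(e)}\,\#^{B'+\mathrm{sub}(e)+\mathrm{ins}(e)},
\]
of lengths $\ell$ and $\ell+\mathrm{ins}(e)$, and extend $\code\cdot$ to sequences by concatenation. Let $X=\{\code w\mid w\in L\}$. Let $Y$ consist of the codes of all paths in the graphs. Both languages are regular. We show that $A(\xi)=\xi$, which gives $\AHr(X,Y)=\xi$ by Claim~\ref{clm:fixed}(1).

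\emph{Upper bound.} The block $\code g$ can be edited into $\code e$ at price
\begin{equation}\label{eq:block}
B'+\mathrm{sub}(e)+(1-\xi)\,\mathrm{ins}(e)=\kappa+\mathrm{wt}(e).
\end{equation}
By (a), $c_\xi(\code w,Y)\le(\kappa+\mu)|w|+2=\xi|\code w|+2$ for all $w\in L$.

\emph{Lower bound.} Let $w$ be as in (b). Take any edit path from $\code w$ to the code of a path $e_1e_2\cdots$ in one of the graphs, and let $\varphi$ belong to that graph.

A no-op pairs the $r$-th letter of a source block with the $r$-th letter of a target block, for some $r\le B$. Suppose one no-op joins source block $i$ to target block $t$, and a later one joins $i'$ to $t'$. Comparing the distances covered in the two words, the number of insertions between them is at least
\begin{equation}\label{eq:insertions}
\sum_{t\le r<t'}\bigl(\ell+\mathrm{ins}(e_r)\bigr)-(i'-i)\,\ell .
\end{equation}

Charge each substitution or deletion to the source block of its letter. Charge each insertion to the source block of the last preceding no-op, if there is one. Every block is charged at least $B'$. Call it \emph{expensive} if it is charged at least $B'+(1-\xi)B/2$, which is at least $B'+2(K+5W)$.

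Call source block $i$ \emph{anchored} if it has more than $B/2$ no-ops and they all go to one target block $t(i)$. In that case $e_{t(i)}$ has the $i$-th letter of $w$ as its label. A block that is not anchored is expensive. Indeed, either half of its first $B$ letters are edited, or two consecutive no-ops in it go to different target blocks, and then~\eqref{eq:insertions} gives $\ell$ insertions.

Suppose that blocks $i$ and $i+1$ are both anchored. Then $t(i+1)>t(i)$, since a target block takes part in at most $B$ no-ops. If $t(i+1)>t(i)+1$, then block $i$ is expensive by~\eqref{eq:insertions}. If $t(i+1)=t(i)+1$, call block $i$ \emph{smooth}. A smooth block has at least $B'+\mathrm{sub}(e_{t(i)})$ edited letters, and by~\eqref{eq:insertions} it is charged at least $\mathrm{ins}(e_{t(i)})$ insertions. By~\eqref{eq:block}, its charge is at least $\kappa+\mathrm{wt}(e_{t(i)})$.

Let $R$ be the number of blocks that are not smooth; the last block is one of them. Each of these, except possibly the last, is expensive or is followed by a block that is not anchored. So at least $(R-1)/2$ of them are expensive. The smooth blocks form at most $R$ maximal stretches, and each stretch corresponds to a path labelled by a factor of $w$. Apply (b) to each stretch, and note that $\kappa+\varphi(g)\le B'+5W$ for every letter $g$. The total price is at least
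\[
\kappa|w|+\varphi(w)-RK-5WR+\tfrac{R-1}2\cdot2(K+5W)
\ \ge\ \xi|\code w|-2-K-5W .\qedhere
\]
\end{proof}

\subsection{Units and the Potential}

\begin{proof}[Proof of Claim~\ref{clm:units}]
Let $\epsilon=Q^{-j}$. By Dirichlet's theorem there is $1\le q\le1/\epsilon$ with $\|q\xi\|\le\epsilon$. The number $\|q\xi\|$ belongs to $\Lambda$ and has height at most $1/\epsilon$. By~\eqref{eq:dioph} it is at least $(\epsilon/2)^\sigma$. Some multiple of it lies in $[\epsilon,2\epsilon]$, and this multiple has height at most $2(2/\epsilon)^\sigma\le Q^{(\sigma+1)j}$. Let $d_j$ be the element of $\Lambda\cap[\epsilon,2\epsilon]$ of height at most $Q^{(\sigma+1)j}$ whose pair of coefficients is lexicographically first.

To find $d_j$ by exhaustive search, it suffices to determine the signs of elements of $\Lambda$ of height $2^{O(j)}$. By~\eqref{eq:dioph}, such an element has either two zero coefficients or absolute value at least $2^{-O(j)}$. So it suffices to know $\xi$ within $2^{1-n}$ for a suitable $n=O(j)$.

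Nondeterministic linear space is closed under complement~\cite{Immerman88,Szelepcsenyi88}. Hence both $L_\xi$ and its complement are accepted in space $O(n)$ and time $2^{O(n)}$. For large $n$ we have $0^n\in L_\xi$ and $1^n\notin L_\xi$. The machine can therefore guess and verify an $n$-bit word $w\in L_\xi$ whose successor is not in $L_\xi$. Any such word satisfies $0.w\le\xi<0.w+2^{1-n}$. The total time is $2^{O(j)}$, and we take $P\ge Q^{\sigma+1}$ large enough to bound it by $O(P^j)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:potential}]
\emph{A potential on tapes.} For an infinite tape $\omega$ with tokens $a$ and digits $b$, let $y_i=b_i\rho_i$ if $R_i(b)\le\mu$, and $y_i=0$ otherwise. Put
\[
H_i(\omega)=y_i\sum_{l=j_0}^{i}a_lN^{l-i-1},\qquad H=\sum_{i\ge j_0}H_i .
\]
Then $H_i$ depends only on the cells up to $i$, and $0\le H_i\le4M\rho_i$. By~\eqref{eq:j0}, $0\le H\le1$.

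A carry rule of level $j$ lowers $H_j$ by its yield $y_j$ and leaves every other $H_i$ unchanged. A base rule raises $H$ by $N^{j_0}\sum_iy_i/N^{i+1}$. The rates $R_i(b)$ are nondecreasing in $i$, so those that are at most $\mu$ form an initial segment. Hence the increase is at most $\mu N^{j_0}-r_0$. In both cases,
\begin{equation}\label{eq:H}
\mathrm{yield}+H(\text{tape after})\le H(\text{tape before})+\mu\cdot\mathrm{fuel}.
\end{equation}

\emph{Decoding a point.} Choose independent thresholds $\theta_j$ uniformly from $[\frac12,1]$. Given $z\in\mathbb R^k$, define a random tape $\omega=\mathrm{dec}(z)$ as follows. Start with $z^{(j_0)}=z$. Let $\omega_j$ have a $1$ in exactly those coordinates in which $z^{(j)}$ is at least $\theta_jd_j$, and put $z^{(j+1)}=z^{(j)}-d_j\omega_j$. Define
\[
h(z)=\mathbb E\,H(\mathrm{dec}(z)).
\]

Suppose that $z$ lies in the box of a prefix $\omega$ of depth $j$. For each $l\le j$, the vector $z-\sum_{i\le l}d_i\omega_i$ lies in $[0,2d_{l+1}]^k\subseteq[0,d_l/4]^k$. By induction on $l$, the tape $\mathrm{dec}(z)$ begins with $\omega$ for all thresholds. Its later cells depend only on $z-z(\omega)$ and the thresholds. Consequently, if $z$ lies in the guard of a rule, then $\mathrm{dec}(z+\mathrm{move})$ results from $\mathrm{dec}(z)$ by applying that rule. Taking expectations in~\eqref{eq:H} gives the required inequality.

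\emph{The Lipschitz bound.} Decode $z$ and $z'$ with the same thresholds. If the tapes agree before cell $l$, then the two vectors examined at cell $l$ differ by $z-z'$. So the tapes differ at cell $l$ with conditional probability at most $2\|z-z'\|_1/d_l$. They therefore differ at some cell up to $i$ with probability at most $4\|z-z'\|_1/d_i$. By~\eqref{eq:j0},
\[
|h(z)-h(z')|\le\sum_{i\ge j_0}\frac{16M\rho_i}{d_i}\,\|z-z'\|_1
\le32M\sum_{i\ge j_0}Q^{-i}\,\|z-z'\|_1\le\frac{\|z-z'\|_1}k .\qedhere
\]
\end{proof}

\subsection{Programs and Defects}

\begin{proof}[Proof of Claim~\ref{clm:program}]
We first describe a nondeterministic Turing machine with input $j\ge j_0$. In this proof, hidden constants may depend on everything fixed in Section~\ref{sec:rules}.

The machine guesses a prefix of depth $j+1$ with $a_j=N$ and $a_{j+1}<N$. Using Claim~\ref{clm:units} for indices up to $2j$, it computes the rational coefficients in $R_j(b)=\alpha+\beta\xi$. They have $O(j)$ bits, and by~\eqref{eq:j0},
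\[
|\beta|\le\frac{P^{4j_0}}{N^{j_0}}+\sum_{i\ge j_0}\frac{MP^{2i}}{N^{i+1}}\le1 .
\]
Put $\tau=(\alpha+v)/(u-\beta)$. Then
\begin{equation}\label{eq:tau}
\mu-R_j(b)=(u-\beta)(\xi-\tau),\qquad 1\le u-\beta\le u+1 .
\end{equation}
Let $n$ be least with $2^n\ge2(u+1)N^{j+1}Q^{2j}$, so that $2^{1-n}\le\delta_j/(u+1)$. The machine guesses $w\in\{0,1\}^n$, and verifies that $\tau\le0.w$ and $w\in L_\xi$. It then prints the standard spelling of the carry for the guessed prefix, and accepts.

If the machine accepts, then $\tau\le\xi$. By~\eqref{eq:tau}, $R_j(b)\le\mu$, so what it prints is a carry rule. Conversely, suppose that the digits agree with $b^*$. By~\eqref{eq:margin} and~\eqref{eq:tau}, $\xi-\tau\ge2^{1-n}$. For large $j$ we may take $0.w$ to be the largest multiple of $2^{-n}$ that is at most $\xi-2^{-n}$, and both checks succeed.

The machine uses space $O(j)$. Computing the units takes time $j^{O(1)}P^{2j}$, and printing takes time $j^{O(1)}P^{4j}$. Verifying $w\in L_\xi$ takes time $O(2^{\gamma n})=O((N^\gamma Q^2)^j)$. The total time is at most $j^{O(1)}(N^\gamma P^4)^j\le j^{O(1)}(N/P)^j$.

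The counter program guesses $j\ge j_0$ and simulates this machine in the usual way (cf.~\cite{FMR68}). The tapes are coded by $cj$ bits, for a constant $c$, and are split into $c$ segments of $j$ bits. Each segment is the binary expansion of one counter. A head position is given by a segment, kept in the finite control, and an offset, kept in a counter. To read or change a bit, the program moves the $j$ bits of a segment to an auxiliary counter and back, by repeated halving and doubling. This takes $O(j2^j)$ steps, and no counter exceeds $2^j$.

The simulation is exact for every $j$, which gives (1). It takes $j^{O(1)}(2N/P)^j$ steps. Since $P\ge32$, this is at most $(N/2)^j$ for all $j$ from some $j_1$ on, which gives (2).
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:defect}]
(1) By Claim~\ref{clm:program}(1), $w$ encodes a formal run that is not genuine. In particular $\bulk(w)=\fuel(w)=0$. Write $S=\size(w)$. Consider the first false test, say on counter $\nu$, and let $w'$ be the prefix that ends with it. The value $q$ of the counter at this point is nonnegative, and $\cnt_\nu(w')\equiv q\xi\pmod1$.

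If the test is $\mathtt{pos}\,\nu$, then $q=0$ and $\cnt_\nu(w')$ is an integer. So one of $S-\cnt_\nu(w')$ and $S+\cnt_\nu(w')-1$ is at least $S$.

If the test is $\mathtt{zero}\,\nu$, then $q>0$. Some earlier increment brought the counter to the value $q$; let $w''$ be the prefix that ends with it. If $\defect(w)<S/2$, then
\[
|\cnt_\nu(w')|<S/2\qquad\text{and}\qquad S/2<\cnt_\nu(w'')<1-S/2 .
\]
The difference $\cnt_\nu(w'')-\cnt_\nu(w')$ then lies strictly between $0$ and $1$. This is impossible, since it is an integer.

(2) For base rules and levels below $j_1$ take the standard spelling, which has no flags. For a level $j\ge j_1$ take the run of Claim~\ref{clm:program}(2). Encode it so that a counter with value $q$ is always represented by the fractional part of $q\xi$. Zero flags then contribute $0$ to the defect.

Each coordinate of the move is at most $d_j+d_{j+1}$ in absolute value. By~\eqref{eq:j0}, the yield is at most $M\rho_j\le d_j$. So the size is at most $4Q^{-j}$. For $1\le q\le2^j$, inequality~\eqref{eq:dioph} and $j\ge\sigma$ give
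\[
\|q\xi\|\ge2^{-\sigma(j+1)}\ge2^{2-(\sigma+4)j}=4Q^{-j}.
\]
Hence positive flags contribute nothing either. The bounds on partial sums and lengths follow from Section~\ref{sec:words} and Claim~\ref{clm:program}(2).
\end{proof}

\subsection{Soundness and Completeness}

\begin{proof}[Proof of Claim~\ref{clm:sound}]
The defect auditor can stay idle, so $\Delta\ge0$. The fuel auditor gives $\fuel(w)\le|w|+\Delta$. Call a round of $w$ \emph{good} if it spells a rule, and \emph{bad} otherwise. The defect auditor can collect the sum of all defects. By Claim~\ref{clm:defect}(1), the sizes of the bad rounds add up to at most $2\Delta$. So the bad rounds consume no fuel, have total yield at most $2\Delta$, and have moves of total $\ell_1$-norm at most $2k\Delta$. If there is no good round, we are done.

Otherwise, follow a point $z\in\mathbb R^k$ through the rounds. It starts at the first good round, at the lower corner of the guard. At each good round we first \emph{correct} every coordinate $z_i$ to the nearest point of $[\lo_i,\hi_i]$, and then add the move. At a bad round we only add the move.

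Fix a coordinate $i$. Group its downward corrections into maximal sequences with no upward correction in between. Consider a group that ends at round $t'$. Let $t$ be the round of the last upward correction before the group, or the first good round if there is none. After the correction at round $t$ we have $z_i=\lo_i(w_t)$, and after the correction at round $t'$ we have $z_i=\hi_i(w_{t'})$. The corrections of the group therefore add up to exactly~\eqref{eq:interval}. The intervals of different groups are disjoint, so the auditor $(i,+)$ can collect them all. Hence the downward corrections total at most $\Delta$.

The same argument with $(i,-)$ bounds the upward corrections by $\Delta+1$. The extra $1$ is needed because $z_i$ starts at $\lo_i$ rather than $\hi_i$, and these differ by at most $1$. So all corrections together have $\ell_1$-norm at most $k(2\Delta+1)$.

Now sum the inequality of Claim~\ref{clm:potential} over the good rounds. Between them, $z$ changes only by corrections and by moves of bad rounds. Since $h$ takes values in $[0,1]$ and is $1/k$-Lipschitz, the good rounds have total yield at most
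\[
\mu\cdot\fuel(w)+1+\tfrac1k\bigl(k(2\Delta+1)+2k\Delta\bigr)\le\mu|w|+5\Delta+2 .
\]
Adding the yield of the bad rounds completes the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:complete}]
Let $J>j_0$. Start from the infinite tape with digits $b^*$ and no tokens. Repeat the following $N^{J-j_0}$ times: apply the base rule, and then apply carry rules as long as some cell has $N$ tokens. These carries are allowed by~\eqref{eq:margin}. There are $N^{J-j-1}$ carries of level $j$, for $j_0\le j<J$. The total fuel is $N^J$, and the total yield is
\[
N^JR_{J-1}(b^*)\ge\mu N^J-2\rho_{J-1}\ge\mu N^J-2 .
\]
Spell each rule as in Claim~\ref{clm:defect}(2). The total length is at most
\[
\frac{N^J}2+\sum_{j\ge j_0}N^{J-j-1}(N/2)^j\le N^J .
\]
Append padding letters to obtain a word $w\in L$ of length exactly $N^J$.

It remains to bound the gains on a factor of $w$. Padding contributes nothing. On a factor of a single round, every channel other than $\bulk$ and $\fuel$ has a sum in $[-6,6]$.

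The defect auditor gains at most $12$ on each of the first and last rounds that the factor meets. On every other round it gains at most the defect, which is $0$.

For the storage auditors, note that the position of the tape lies in the guard of the current rule, changes by its move, and stays in $[0,1]^k$. So every complete interval of rounds has gain at most $0$. A path has at most two incomplete intervals, one at each end. On each of them it collects a sum of $\pm\mv_i$ over a factor of $w$, which is at most $1+3+3$. It also collects at most one sum of $\lo_i$ and one sum of $-\hi_i$, each over a factor of a round. The total gain is at most $2(7+12)\le100$.
\end{proof}

\end{document}
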